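\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[top=2.5cm,bottom=2.5cm,right=3cm,left=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rG}{\mathrm{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
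\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Boc}{Boc}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\title[Non-vanishing and trivial zeros]{$\sL$-invariants of Artin motives:\\ non-vanishing and trivial zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Maksoud wrote Benois' $\sL$-invariant of an Artin motive as a determinant in $p$-adic logarithms of $p$-units. We prove the trivial zero formula with this determinant for weight $1$ cuspforms, $p$-regular or not, and for every Euler system of positive rank attached to an irreducible Artin representation in which some element has no fixed vector. Granting the algebraic independence of $p$-adic logarithms, a proof of which was recently announced, we show that the $\sL$-invariant of a motivic regular refinement never vanishes, whatever the ramification at $p$, and that in the presence of a trivial zero it determines an irreducible motive together with its refinement.
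\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and an embedding $\iota_p:\Qb\subset\Qb_p$. Let $(\varrho,W)$ be a $d$-dimensional Artin representation of $\rG_\Q$ over $\Qb_p$ without invariant vectors, put $V=W^*(1)$, and let $r=d^+$ be the dimension of the subspace fixed by a complex conjugation $\tau$. For $\varrho$ unramified at $p$, Perrin-Riou's conjectural $p$-adic $L$-function depends on a regular submodule $D\subset D_{\mathrm{crys}}(V)$, or equivalently on a regular $p$-refinement $W^+\subset W$. Benois' Trivial Zero Conjecture \cite{Be} predicts that its leading term at $s=0$ involves a scalar $\sL(V,D)$. The main theorem of Dimitrov and Maksoud \cite[Thm.~2.15]{DM} evaluates this scalar as
\begin{equation}\label{eq:DM}
\sL(V,D)=(-1)^e\det\begin{pmatrix}A^+&B^+\\A^-&B^-\end{pmatrix}\Big/\det A^+,
\end{equation}
where $e$ is the expected order of the zero, and $A^\pm$, resp. $B^\pm$, are matrices of logarithms of units, resp. of normalized $p$-units. Their theorem does not say whether \eqref{eq:DM} is non-zero, nor whether it really occurs in the leading term of a $p$-adic $L$-function. We address both questions.

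For the first one we use the Weak $p$-adic Schanuel Conjecture, recalled as (WS) in \S\ref{sec:WS}. A proof has been announced by OpenAI \cite{OAI}. We have not checked it, so we display (WS) wherever it is needed. It turns \eqref{eq:DM} into a rational function, which has to be studied since the matrix is far from generic when $W$ is reducible. Theorem~\ref{thm:NV} shows, for every $p$ and every $W$, possibly ramified at $p$, that
\[\sL(V,D)\neq0\quad\text{whenever $W^+$ is motivic and regular},\]
as was expected in \cite{DM}. It also decides which motivic refinements are regular, and shows that the $\sL$-invariants of all the pairs $(W,W^+)$ with $W$ irreducible, $W^+$ motivic and $e>0$ are multiplicatively independent. For $r=0$ the non-vanishing is Gross' conjecture, whose deduction from (WS) by replacing logarithms with valuations is classical (see \cite{Da}); we adapt that idea.

Our answers to the second question do not use (WS). Let $p$ be odd and $W$ irreducible, unramified at $p$, with $r>0$. An Euler system $(c,\varepsilon)$ of rank $r$ gives rise, through Coleman maps, to $p$-adic $L$-functions $L_p(c,W^+,s)$. If some element of $\rG_\Q$ has no non-zero fixed vector in $W$, then Theorem~\ref{thm:ES} gives, for \emph{every} Euler system and every regular $W^+$,
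\[L_p(c,W^+,s)=(-1)^e\,\sL(V,D)\cdot\mathcal E(W^+)\cdot\Reg_{W^+}(\varepsilon_1)\cdot s^e+O(s^{e+1}),\]
where $\mathcal E(W^+)$ is the modified Euler factor. Thus the Trivial Zero Conjecture becomes a consequence of the existence of the Euler system of Stark elements, which remains open in general. The condition on fixed vectors cannot be dropped (Remark~\ref{rem:sharp}).

For $r=0$ the trivial zero formula is the Gross--Stark conjecture, proven for characters of totally real fields in \cite{DKV}. For $r>0$ and $\varrho$ monomial, Maksoud \cite[Thm.~C]{Ma} derived it from the Iwasawa-theoretic Mazur--Rubin--Sano conjecture of \cite{BKS}. The latter is known for cyclotomic and elliptic units (see \cite{So,BKS,BuH}), and Bullach and Burns \cite{BB} approach it through Rubin--Stark elements over the abelian extensions of the field from which $\varrho$ is induced. We need neither monomiality, nor the element with one-dimensional coinvariants required by Kolyvagin's method \cite{Ru}. Instead we patch tame variables until the presentation of $\rH^2$ becomes generic, and use that a generic matrix with $r$ more columns than rows drops rank in codimension $r+1$. Removing trivial zeros by means of tame extensions is an idea found in \cite{BBDS}, and Euler systems are patched in the manner of Taylor and Wiles in \cite{Sw}.

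For a weight $1$ cuspform $g$ there is an actual $p$-adic $L$-function, obtained from a Hida family $\sF$ through $g$ (see \cite{BD}). It vanishes at $s=0$ when the $U_p$-eigenvalue is $1$ (see \cite[\S3.2.1]{DM}). Theorem~\ref{thm:wt1} computes its derivative as
\[L_p'(g,0)=-\sL(V,D_\sF)\cdot L_p^*(g),\]
where $L_p^*$ is the improved $p$-adic $L$-function of Greenberg and Stevens \cite{GS}. It holds as soon as the $\sL$-invariant is defined, which is automatic for $p$-regular $g$, and in particular it covers the exotic forms. The closest earlier results concern Katz $p$-adic $L$-functions \cite{BS,CH}, i.e. CM families, and Rankin--Selberg products \cite{RR,BH}. For $p$-irregular $g$ the refinement singled out by $\sF$ need not be motivic. We show in Proposition~\ref{prop:irr} that under (WS) it is still regular, with non-zero $\sL$-invariant. We do not prove that $L_p^*(g)\neq0$, nor relate this number to a complex $L$-value.

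\section{Non-vanishing of Benois $\sL$-invariants}

In this section $p$ is arbitrary and $\varrho$ may ramify at $p$.

\subsection{Units and $p$-refinements}
Let $H/\Q$ be a finite Galois extension through whose group $G$ the representation $\varrho$ factors, and let $G_p$ be the decomposition group defined by $\iota_p$. We fix a $G$-stable $\Qb$-structure on $W$. Write $W=W_1\oplus W'$ as a $G_p$-module, with $W_1=W^{G_p}$, and put $f=\dim W_1$.

Let $U'$ be the kernel of the norm on $\cO_H[\frac1p]^\times\otimes\Qb$, i.e. the sum of the non-trivial isotypic components. It contains $U=\cO_H^\times\otimes\Qb$. Put
\[\cU=\cU(W)=\Hom_G(W,U\otimes\Qb_p)\ \subset\ \cU_p=\cU_p(W)=\Hom_G(W,U'\otimes\Qb_p).\]
These spaces have natural $\Qb$-structures, and Kummer theory identifies them with $\rH^1_f(V)\subset\rH^1_{f,p}(V)$ (see \cite[Lem.~2.2]{DM}). We normalize $\log_p(p)=0$ and $\ord_p(p)=1$. Each $\kappa\in\cU_p$ yields two linear forms $\log_p\kappa$ and $\ord_p\kappa$ on $W$, the second of which vanishes on $W'$. By Dirichlet's Unit Theorem, $\dim\cU=r$ and $\ord_p:\cU_p/\cU\to W_1^*$ is an isomorphism.

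A \emph{$p$-refinement} is a $G_p$-stable subspace $W^+\subset W$ of dimension $r$. It is \emph{motivic} if it is defined over $\Qb$. We put $D=(W/W^+)^*$, $W_1^+=W^+\cap W_1$ and $e=\dim W_1/W_1^+$. Given a basis $(w_i^+)$ of $W^+$, let $\Reg_{W^+}:\bigwedge^r\cU\to\Qb_p$ be the exterior product of the forms $\kappa\mapsto\log_p\kappa(w_i^+)$. The refinement is \emph{regular} if $\Reg_{W^+}\ne0$. In that case $\ord_p$ maps
\[\rH^1(D,V)=\{\kappa\in\cU_p\mid \log_p\kappa\text{ and }\ord_p\kappa\text{ vanish on }W^+\}\]
isomorphically onto $(W_1/W_1^+)^*$.

\begin{definition}
For $W^+$ regular, let $\Lambda$ be the endomorphism $-\log_p\circ\ord_p^{-1}$ of $(W_1/W_1^+)^*$, and let $\sL(V,D)=\det\Lambda$.
\end{definition}

For $\varrho$ unramified at $p$ this is Benois' $\sL$-invariant by \cite[\S2.3]{DM}; see also \cite{Ma}.

\subsection{Two formulas}

\begin{notation}\label{not}
Let $(w_1,\dots,w_f)$ be a basis of $W_1$ whose last $f-e$ vectors span $W_1^+$. Let $(\kappa_1,\dots,\kappa_r)$ be a basis of $\cU$, and choose $\kappa'_1,\dots,\kappa'_f\in\cU_p$ with $\ord_p\kappa'_j(w_i)=\delta_{ij}$. Put
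\begin{align*}
A^+&=[\log_p\kappa_j(w_i^+)]_{i,j\leqslant r},& B^+&=[\log_p\kappa'_j(w_i^+)]_{i\leqslant r,\,j\leqslant e},\\
A^-&=[\log_p\kappa_j(w_i)]_{i\leqslant e,\,j\leqslant r},& B^-&=[\log_p\kappa'_j(w_i)]_{i,j\leqslant e}.
\end{align*}
If $W^+$ is defined over a field containing $\Qb$, all choices are made over that field.

The \emph{contraction} of an $(f+r)$-vector $\Omega$ by linear forms $\phi_1,\dots,\phi_f$ is the $r$-vector on which any $\phi_{f+1}\wedge\dots\wedge\phi_{f+r}$ takes the value $(\phi_1\wedge\dots\wedge\phi_{f+r})(\Omega)$. For $\varepsilon\in\bigwedge^r\cU$, let $\Boc(\varepsilon)\in\bigwedge^r\cU_p$ be the contraction of $\kappa'_1\wedge\dots\wedge\kappa'_f\wedge\varepsilon$ by the forms $\kappa\mapsto\log_p\kappa(w_i)$. It depends neither on the bases nor on $W^+$.

Finally, define $\Reg^\flat_{W^+}:\bigwedge^r\cU_p\to\Qb_p$ in the same way as $\Reg_{W^+}$, replacing $\log_p\kappa$ with the form equal to $-\ord_p\kappa$ on $W_1$ and to $\log_p\kappa$ on $W'$.
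\end{notation}

Part (i) below is the computation of \cite{DM}, which is insensitive to ramification. Part (ii) reads off all the $\sL$-invariants of $W$ from a single vector; compare \cite{Ma} for monomial $\varrho$.

\begin{proposition}\label{prop:formulas}
Let $W^+$ be a regular $p$-refinement.
\begin{enumerate}[(i)]
\item The matrix of $\Lambda$ is $A^-(A^+)^{-1}B^+-B^-$, and \eqref{eq:DM} holds.
\item For all $\varepsilon\in\bigwedge^r\cU$ one has $\Reg^\flat_{W^+}(\Boc(\varepsilon))=(-1)^e\sL(V,D)\Reg_{W^+}(\varepsilon)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The elements $\kappa'_j-\sum_i((A^+)^{-1}B^+)_{ij}\kappa_i$, for $j\leqslant e$, form the basis of $\rH^1(D,V)$ which $\ord_p$ sends to the basis dual to $(w_1,\dots,w_e)$. This gives the matrix, and \eqref{eq:DM} follows by taking a Schur complement.

(ii) We may assume that $\kappa'_1,\dots,\kappa'_e\in\rH^1(D,V)$, that $\varepsilon=\kappa_1\wedge\dots\wedge\kappa_r$, and that $(w_i^+)$ consists of $w_{e+1},\dots,w_f$ followed by a basis of $W^+\cap W'$. The left hand side is a determinant of size $f+r$. For each $i>e$ it contains the pair of rows $(\log_p\kappa(w_i),-\ord_p\kappa(w_i))$, which can be replaced with $(\ord_p\kappa(w_i),\log_p\kappa(w_i))$. The first $e$ columns now vanish outside the first $e$ rows, where they form the matrix $-\Lambda$. The complementary block is triangular, with diagonal blocks the identity and $A^+$.
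\end{proof}

\subsection{Transcendence theory}\label{sec:WS}
The Weak $p$-adic Schanuel Conjecture, announced as a theorem in \cite[Thm.~1.1]{OAI}, is the following statement.
\begin{itemize}
\item[(WS)] Any $p$-adic logarithms of non-zero algebraic numbers which are linearly independent over $\Q$ are algebraically independent over $\Q$.
\end{itemize}
Let $\bU\subset\Qb_p$ be the algebraic closure of the field generated by the logarithms of all algebraic units.

\begin{lemma}\label{lem:generic}
Assume {\rm(WS)}. Then $\log_p$ induces an injection $\Sym(U')\to\Qb_p$. Elements of $U'$ which are linearly independent modulo $U$ have logarithms which are algebraically independent over $\bU$.
\end{lemma}

\begin{proof}
If a $p$-unit $u$ of norm $\pm1$ has $\log_p(u)=0$, then $u^a=p^b$ with $a\neq0$, and taking norms gives $b=0$. Hence (WS) applies to a basis of $U'$ consisting of such $p$-units. For the second claim, apply the first one to all finite Galois extensions of $\Q$ containing $H$.
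\end{proof}

We will also use the evaluation isomorphisms, defined over $\Qb$,
\begin{equation}\label{eq:isotypic}
\bigoplus_X X\otimes\cU(X)\simeq U,\qquad\bigoplus_X X\otimes\cU_p(X)\simeq U',
\end{equation}
where $X$ runs over the non-trivial irreducible representations of $G$.

\subsection{The non-vanishing theorem}

\begin{theorem}\label{thm:NV}
Assume {\rm(WS)}.
\begin{enumerate}[(i)]
\item A motivic $p$-refinement $W^+$ is regular if and only if $W=aW^+\oplus W^{\tau=-1}$ for some $a\in\Qb[G]^\times$. This always holds when $W$ is irreducible.
\item If $W^+$ is regular and defined over $\bU$, for instance motivic, then $\sL(V,D)\neq0$. If moreover $e>0$, then $\sL(V,D)$ and all the eigenvalues of $\Lambda$ are transcendental over $\bU$.
\item Let $W$ run over the non-trivial irreducible Artin representations up to isomorphism, and $W^+$ over their motivic $p$-refinements with $e>0$. The numbers $\sL(V,D)$ are multiplicatively independent modulo $\bU^\times$; in particular each of them determines $(W,W^+)$. Those attached to pairwise non-isomorphic $W$ are algebraically independent over $\bU$.
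\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:generic}, $W^+$ is regular if and only if $\det[\kappa_j(w_i^+)]\in\Sym(U)$ is non-zero. This means that there is a linear form $\nu:U\to\Qb$ such that $W^+$ meets
\[W^\nu=\{w\in W\mid\nu(\kappa(w))=0\text{ for all }\kappa\in\cU\}\]
trivially. If $W=\bigoplus X^{n_X}$, then $W^\nu=\bigoplus(X^\nu)^{n_X}$. One has $\dim X^\nu\geqslant\dim X^{\tau=-1}$, and $W^+\cap W^\nu=0$ forces equality for every constituent $X$. By \eqref{eq:isotypic}, any family of subspaces of these dimensions arises from some $\nu$. As $\Qb[G]^\times$ surjects onto $\prod_X\mathrm{GL}(X_{\Qb})$, the resulting spaces $W^\nu$ are exactly the $a^{-1}W^{\tau=-1}$.

(ii) We may assume $e>0$. Let $u_1,\dots,u_n\in U'$ lift a basis of $U'/U$. The entries of $A^\pm$ lie in $\bU$, and those of $B^\pm$ are affine linear in the $\log_p(u_i)$ with coefficients in $\bU$. Replacing $\log_p(u_i)$ with an indeterminate $t_i$ in Proposition~\ref{prop:formulas}(i) yields a matrix $\Lambda(t)$ over $\bU[t_1,\dots,t_n]$.

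The substitution $t_i\mapsto t_i+z\ord_p(u_i)$ amounts to adding $z\ord_p$ to the logarithm. It fixes $A^\pm$. It fixes $B^+$, because $\ord_p\kappa'_j$ vanishes on $W^+$ for $j\leqslant e$, and it adds the scalar $z$ to $B^-$. Hence it turns $\Lambda(t)$ into $\Lambda(t)-z$. It follows that the polynomial $\det(c-\Lambda(t))$ is non-constant for every $c\in\bU$. By Lemma~\ref{lem:generic}, $\det(c-\Lambda)$ is then transcendental over $\bU$. All claims follow, as $\bU$ is algebraically closed.

(iii) Consider finitely many pairs, take a common field $H$, and view $\Sym(U')$ inside $\Qb_p$. For each pair put $\mathcal K=\{\kappa\in\cU_p\mid\ord_p\kappa(W^+)=0\}$. By \eqref{eq:isotypic}, the entries of the large matrix in \eqref{eq:DM} form a basis of the subspace $(W^++W_1)\otimes\mathcal K$ of $U'$. Its determinant $\Delta$ is therefore an irreducible element of $\Sym(U')$. As the cofactors are linearly independent, that subspace is the smallest one whose symmetric algebra contains $\Delta$. It is not contained in $U$, since $e>0$, and it determines the pair: it gives $W$, then $W^+\cap W'=(W^++W_1)\cap W'$, and finally $W_1^+$ as the annihilator of $\ord_p\mathcal K$ in $W_1$.

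Thus the numerators in \eqref{eq:DM} are pairwise non-associate irreducibles which divide no non-zero element of $\Sym(U)$, whereas the denominators lie in $\Sym(U)$. By Lemma~\ref{lem:generic}, a product of powers of $\sL$-invariants which belongs to $\bU$ lies in the fraction field of $\Sym(U)$, so all exponents vanish. Lastly, non-isomorphic $W$ give non-constant polynomials over $\bU$ in disjoint sets of independent variables.
\end{proof}

\begin{remark}
The condition in (i) is not automatic, so \cite[Prop.~2.9(iii)]{DM} should be read with $W$ irreducible. If $W$ is the sum of a non-trivial even character and an odd character, then the odd line is a motivic $p$-refinement which is not regular.
\end{remark}

\section{Trivial zeros of Euler systems}

In this section $p$ is odd, $W$ is irreducible and unramified at $p$, $r\geqslant1$, and $H$ is the field cut out by $\varrho$. We take coefficients in a sufficiently large finite extension $K$ of $\Q_p$, with ring of integers $\cO$, and fix a stable lattice $T\subset V$. Frobenius elements are arithmetic, $\rec_v$ sends uniformizers to Frobenius elements, $\chi$ is the cyclotomic character, and $\langle\cdot\rangle$ is the projection $\Z_p^\times\to1+p\Z_p$.

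\subsection{Euler systems and their $p$-adic $L$-functions}

\subsubsection{Euler systems}
Let $S$ be the set of primes ramified in $H$, and let $m$ run over the squarefree products of primes $\ell\notin S$ with $\ell\equiv1\pmod p$. Let $\Delta_m$ be the maximal $p$-quotient of $\Gal(\Q(\mu_m)/\Q)$, and $\Gamma$ the Galois group of the cyclotomic $\Z_p$-extension $\Q_\infty$. Put $R_m=\cO[[\Gamma\times\Delta_m]]$ and $\bar R_m=\cO[\Delta_m]$, with $\rG_\Q$ acting through the tautological character $\Psi$. Denote by
\[\mathcal H_m\subset\rH^1(\Q,T\otimes R_m),\qquad\bar{\mathcal H}_m\subset\rH^1(\Q,T\otimes\bar R_m)\]
the modules of classes unramified outside $pm$, so that $\bar{\mathcal H}_1[\frac1p]=\cU_p$. For a module $\mathcal H$ over one of these rings $R$, Rubin's lattice $\bigcap^r\mathcal H$ consists of the elements of $\bigwedge^r\mathcal H[\frac1p]$ on which $\phi_1\wedge\dots\wedge\phi_r$ is $R$-valued for all $\phi_i\in\Hom_R(\mathcal H,R)$. Whenever $\varrho$ and $\Psi$ are unramified at $\ell$ we put
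\[P_\ell=\det\left(1-\Psi(\Frob_\ell)\Frob_\ell^{-1}\mid W\right).\]
In particular $P_p$ is defined in $\bar R_m$.

\begin{definition}
An \emph{Euler system} $(c,\varepsilon)$ is a family of elements $c_m\in\bigcap^r\mathcal H_m$ and $\varepsilon_m\in\bigcap^r\bar{\mathcal H}_m$ such that the projections $R_{m\ell}\to R_m$, $\bar R_{m\ell}\to\bar R_m$ and $R_m\to\bar R_m$ induce
\[c_{m\ell}\mapsto P_\ell\,c_m,\qquad\varepsilon_{m\ell}\mapsto P_\ell\,\varepsilon_m,\qquad c_m\mapsto P_p\,\varepsilon_m.\]
\end{definition}

These are the distribution relations of cyclotomic units. One expects an Euler system of Stark elements, in which the archimedean regulator of $\varepsilon_1$ is the leading term of $L(\varrho^*,s)$ at $s=0$.

\subsubsection{Coleman maps}
We embed $R_1$ in $K[[s]]$ through $\langle\chi\rangle^s$. Let $E\subset K$ be the completion of $H$. To a norm-compatible sequence $u=(u_n)_{n\geqslant0}$ of units of the fields $E(\mu_{p^n})$, Coleman \cite{Co} attaches a power series $F_u$, with $u_0=F_u(0)^{1-\Frob_p^{-1}}$, and a measure $\mu_u$ on $\Z_p^\times$ of total mass $(1-p^{-1}\Frob_p)\log_pF_u(0)$ (see also \cite[\S2]{Ma}). By Galois equivariance $u\mapsto\mu_u$ extends, with values in pseudo-measures, to sequences of arbitrary valuation.

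Let $w\in W$ be an eigenvector of $\Frob_p$ with eigenvalue $\beta$. By Shapiro's lemma and Kummer theory, $z\in\mathcal H_1$ yields a sequence $z(w)$ in the $\beta$-eigenspace, with bottom term $z_0(w)$, where $z_0\in\cU_p$ is the image of $z$. The map $\Col_w(z)=\int\langle x\rangle^{-s}d\mu_{z(w)}$ is $R_1$-linear, and
\begin{equation}\label{eq:Col}
\begin{aligned}
\Col_w(z)|_{s=0}&=(1-\beta/p)(1-\beta^{-1})^{-1}\log_pz_0(w)&&\text{if }\beta\ne1,\\
s\Col_w(z)|_{s=0}&=-(1-1/p)\ord_pz_0(w)&&\text{if }\beta=1.
\end{aligned}
\end{equation}
The first line is immediate from the above. It suffices to check the second one on $u=(1-\zeta_{p^n})$, for which $u_0=p$. There it holds because the series attached to $\sigma(u)/u$ has constant term $\chi(\sigma)$.

Given a $p$-refinement $W^+$ with a basis of eigenvectors $(w_i^+)$, we put
\begin{align*}
L_p(c,W^+,s)&=(\Col_{w_1^+}\wedge\dots\wedge\Col_{w_r^+})(c_1),\\
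\mathcal E(W^+)&=\det(1-p^{-1}\Frob_p\mid W^+)\cdot\det(1-\Frob_p^{-1}\mid W'/(W'\cap W^+)).
\end{align*}
We also let $\mathcal E'=\det(1-\Frob_p^{-1}\mid W')\neq0$.

\begin{theorem}\label{thm:ES}
Assume that some $\sigma_0\in G$ fixes no non-zero vector of $W$, and let $(c,\varepsilon)$ be any Euler system.
\begin{enumerate}[(i)]
\item One has $\varepsilon_1\in\bigwedge^r\cU$ and $c_1=s^fc'$, where $c'\in\bigwedge^r(\mathcal H_1\otimes_{R_1}K[[s]])$ specializes at $s=0$ to $\mathcal E'\Boc(\varepsilon_1)$.
\item For every regular $p$-refinement $W^+$,
\[L_p(c,W^+,s)=(-1)^e\sL(V,D)\,\mathcal E(W^+)\Reg_{W^+}(\varepsilon_1)\,s^e+O(s^{e+1}).\]
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Selmer complexes}

\subsubsection{Maximal minors}
For an $a\times(a+r)$ matrix $M$ over a ring $R$, let $\mu(M)\in\bigwedge^rR^{a+r}$ be the contraction of the standard top vector by the rows of $M$. Its coordinates are, up to sign, the maximal minors of $M$. Over a field it spans $\bigwedge^r\ker M$ if $M$ is surjective, and vanishes otherwise.

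\begin{lemma}\label{lem:minors}
Let $R$ be a power series ring over $K$ and $t=\dim\coker M(0)$. Let $M^{\rm lin}$ be the matrix of linear forms, from $\ker M(0)$ to $\coker M(0)$, induced by the linear terms of $M$. Then $\mu(M)$ is a non-zero constant multiple of $\mu(M^{\rm lin})$, up to terms of degree $>t$. In particular, the leading form of any common divisor of the coordinates of $\mu(M)$ divides all maximal minors of $M^{\rm lin}$.
\end{lemma}

\begin{proof}
After a constant change of bases, $M(0)$ is an identity block of size $a-t$ bordered by zeros. A maximal minor omitting one of the first $a-t$ columns has at least $t+1$ rows vanishing at the origin. The other ones agree with the maximal minors of $M^{\rm lin}$ up to terms of degree $>t$.
\end{proof}

\subsubsection{Presentations}
Let $C_m$ be the Selmer complex \cite{Ne} of $T\otimes R_m$ over $\Z[1/pmS]$, with the unramified condition at the primes of $S$ and no condition at those dividing $pm$. It is perfect. Since $\Psi$ is unramified at $S$, its formation commutes with the projections above. One has $\rH^1(C_m)=\mathcal H_m$ and $\rH^1(C_m\otimes^{\mathbf L}\bar R_m)=\bar{\mathcal H}_m$.

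\begin{lemma}\label{lem:pres}
Along any chain $1\mid\ell_1\mid\ell_1\ell_2\mid\cdots$, the $C_m$ can be represented by matrices $M_m:R_m^{a_m+r}\to R_m^{a_m}$, placed in degrees $1$ and $2$, such that $M_1$ is independent of the chain, $a_{m\ell}=a_m+d$, and the image of $M_{m\ell}$ over $R_m$ is
\begin{equation}\label{eq:block}
\begin{pmatrix}M_m&*\\0&1-\Frob_\ell\end{pmatrix}.
\end{equation}
Here the last block acts on $T(-1)\otimes R_m$, and $C_m\to C_{m\ell}\otimes^{\mathbf L}R_m$ is the inclusion of the first coordinates.
\end{lemma}

\begin{proof}
Over the residue field of $R_1$, the complex $C_1$ has no $\rH^0$, as inertia at $p$ acts on the reduction of $T$ by the non-trivial character $\chi\bmod p$. It has no $\rH^3$ by Poitou--Tate duality, as no condition is imposed at $p$. This gives $M_1$, the difference of the ranks being $r$ by the Euler characteristic formula.

By the localization triangle, the cone of $C_m\to C_{m\ell}\otimes^{\mathbf L}R_m$ is the complex given by $1-\Frob_\ell$ on $T(-1)\otimes R_m$, in degrees $1$ and $2$. Hence $C_{m\ell}\otimes^{\mathbf L}R_m$ is represented by a matrix \eqref{eq:block}. Up to a change of bases, this matrix is the sum of an identity matrix and the reduction of a minimal representative of $C_{m\ell}$. The change of bases lifts to the local ring $R_{m\ell}$.
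\end{proof}

We may thus view $c_m$ in $\bigwedge^rR_m^{a_m+r}$ and $\varepsilon_m$ in $\bigwedge^r\bar R_m^{a_m+r}$. The vectors $\mu_m=\mu(M_m)$ satisfy
\begin{equation}\label{eq:prop}
\mu_{m\ell}\mapsto\pm P_\ell\,\mu_m\qquad\text{and}\qquad c_m\otimes\mu_m=\mu_m\otimes c_m.
\end{equation}
The first relation follows from \eqref{eq:block}. The second one can be checked at the generic points of the reduced ring $R_m$, where either $\mu_m=0$, or both vectors lie on the line $\bigwedge^r\ker M_m$.

\subsubsection{Linear terms}
Let $I\subset R_m$ be the augmentation ideal, $M_m(0)=M_m\bmod I$, and $\psi=\Psi-1:\rG_\Q\to I/I^2$. A prime $v$ and a $\rG_{\Q_v}$-invariant vector $w\in T^*(1)\subset W$ define a linear form
\[\eta_{v,w}:\coker M_m(0)\to\rH^2(\Q_v,T)\xrightarrow{\ w\ }\rH^2(\Q_v,\cO(1))=\cO.\]
The map induced by $M_m\bmod I^2$ on $\ker M_m(0)=\rH^1(C_m\otimes^{\mathbf L}\cO)$ is the Bockstein map, which on Galois cohomology is the cup product with $\psi$. Local class field theory therefore gives
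\begin{equation}\label{eq:bock}
\eta_{v,w}(M_m\kappa)=\psi(\rec_v(\kappa(w)))\quad\text{in }I/I^2,\qquad\kappa\in\ker M_m(0),
\end{equation}
up to a universal sign which we absorb in $\eta_{v,w}$. Note that $\ker M_1(0)\otimes K=\cU_p$, so that $\coker M_1(0)$ has rank $f$.

\subsection{Auxiliary primes}
Let $\theta_1,\dots,\theta_k$ be a basis of $\Hom(\cO_H[\frac1p]^\times/p^\Z,\Z)$. Fix $x\in(\cO_H\otimes\Z_p)^\times$ of norm $1$ such that
\[\alpha=\sum_{\sigma\in G}\log_p(\iota_p(\sigma x))\,\sigma^{-1}\]
acts invertibly on $W$. This is possible: as $x$ runs over the exponentials of the elements of trace zero in $p\cO_H\otimes\Z_p$, the elements $\alpha$ are Zariski dense in the augmentation ideal of $K[G]$, and this ideal contains an element acting as the identity on $W$.

\begin{lemma}\label{lem:primes}
For every $n\geqslant1$ there are distinct primes $\ell_1,\ell_2,q_1,\dots,q_k\notin S$, all congruent to $1$ modulo $p^n$, with the following properties.
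\begin{enumerate}[(i)]
\item $\Frob_{\ell_j}$ is conjugate to $\sigma_0$ in $G$, and $\Frob_p$ generates $\Delta_{\ell_j}$.
\item $q_i\equiv1\pmod{\ell_1}$ and $q_i\equiv p\pmod{\ell_2}$. Moreover $q_i$ splits completely in $H$, and some prime $\lambda_i\mid q_i$ has a generator $\pi_i\equiv x\pmod{p^n}$.
\item There is a primitive root $g_i$ modulo $q_i$ such that $ug_i^{-\theta_i(u)}$ is a $p^n$-th power modulo $\lambda_i$, for all $u\in\cO_H[\frac1p]^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\Q(\mu_{p^n},p^{1/p})$ is unramified outside $p$, hence linearly disjoint from $H$. Choose $\ell_1,\ell_2$ with Frobenius equal to $\sigma_0$ on $H$, trivial on $\mu_{p^n}$ and non-trivial on $p^{1/p}$.

Let $H'$ be the narrow ray class field of $H$ modulo $p^n\ell_1\ell_2$. Consider the ray class of a totally positive element congruent to $x$ modulo $p^n$, to $1$ modulo $\ell_1$, and of norm $p$ modulo $\ell_2$. It acts trivially on $H(\mu_{p^n})\subset H'$, since $x$ has norm $1$. Let $H''$ be generated over $H(\mu_{p^n})$ by the $p^n$-th roots of all $p$-units of $H$. The element $-1$ of $\Gal(H(\mu_{p^n})/H)=(\Z/p^n)^\times$ acts by inversion on $\mu_{p^n}$, and $p$ is odd. This has two consequences: Kummer theory gives $\Gal(H''/H(\mu_{p^n}))=\Hom(\cO_H[\frac1p]^\times,\mu_{p^n})$, and this group is the commutator subgroup of $\Gal(H''/H)$. Thus $H'\cap H''=H(\mu_{p^n})$. By Chebotarev's theorem, our ray class contains infinitely many primes $\lambda_i$ of degree one whose Frobenius in $H''$ is conjugate to $u\mapsto\zeta_{p^n}^{\theta_i(u)}$. Take for $q_i$ the norm of such a prime.
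\end{proof}

Put $m=\ell_1\ell_2q_1\cdots q_k$. For $\phi\in|G|\cdot T(-1)\subset W^*$, let $\kappa_{i,\phi}\in\rH^1(\Q,T)$ be the corestriction from $H$ of $\pi_i\otimes\phi$. Explicitly,
\[\kappa_{i,\phi}(w)=\sum_{\sigma\in G}\sigma(\pi_i)\otimes\phi(\sigma^{-1}w).\]
The factor $|G|$ makes this class unramified at $S$, so it lies in $\ker M_m(0)$. The valuation of $\kappa_{i,\phi}(w)$ at $\lambda_i$ is $\phi(w)$, and its $p$-adic logarithm tends to $\phi(\alpha w)$ as $n\to\infty$. We use $\lambda_i$ to localize at $q_i$.

\subsection{Passage to the limit}
Write $R_m$ as a quotient of $\mathcal R=\cO[[X,Y_1,Y_2,Z_1,\dots,Z_k]]$. Here $1+X$ maps to the element of $\Gamma$ on which $\langle\chi\rangle$ equals $1+p$, while $1+Y_j$ maps to $\Frob_p\in\Delta_{\ell_j}$ and $1+Z_i$ to $\rec_{q_i}(g_i)\in\Delta_{q_i}$. The kernel lies in the $n$-th power of the maximal ideal.

For each $n$, lift to power series in the relevant variables the matrices, Euler factors and Euler system classes at the levels $\ell_1$, $\ell_1\ell_2$ and $m$. Their sizes do not depend on $n$, and $\mathcal R$ is compact. Along a subsequence they all converge, and so do the coordinates of the $\kappa_{i,\phi}$ and of the $\eta_{v,w}$ for $v\in\{p,q_1,\dots,q_k\}$. We denote the limits at the three levels by the superscripts $(1)$, $(2)$ and $(3)$. The distribution relations and \eqref{eq:prop} persist in the limit.

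From now on we work in $K[[s,Y_1,Y_2,Z]]$, where $1+X=(1+p)^s$. By Lemma~\ref{lem:primes}, the limit of $P_{\ell_1}$ is the constant $P=\det(1-\sigma_0^{-1}\mid W)\neq0$, that of $P_{\ell_2}$ is a unit, and that of $P_{q_i}$ becomes $(-Y_2)^d$ at $Z=0$.

\begin{lemma}\label{lem:lin}
The matrix $(M^{(3)})^{\rm lin}$ is given by
\[\begin{array}{c|cc}
&\kappa\in\cU_p&\kappa_{j,\phi},\ \phi\in W^*\\\hline
\eta_{p,w},\ w\in W_1&\ -s\log_p\kappa(w)+(Y_1+Y_2)\ord_p\kappa(w)\ &-s\,\phi(\alpha w)\\
\eta_{q_i,w},\ w\in W&Z_i\,\theta_i(\kappa(w))&\delta_{ij}Y_2\,\phi(w)+O(Z)
\end{array}\]
where $O(Z)$ is a linear form in the $Z_i$. The upper left block $N$ is $(M^{(2)})^{\rm lin}$, and its restriction to $Y_2=0$ is $(M^{(1)})^{\rm lin}$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:bock}. By Lemma~\ref{lem:primes}(iii) and $\theta_i(p)=0$, the element $\Frob_p$ is a $p^n$-th power in $\Delta_{q_i}$. Hence $\psi\circ\rec_p$ tends to $-s\log_p+(Y_1+Y_2)\ord_p$, which gives the first row. The lower left entry is Lemma~\ref{lem:primes}(iii). Modulo the $Z$'s, the character $\psi$ is unramified at $q_i$, and $\psi(\Frob_{q_i})$ tends to $Y_2$ by Lemma~\ref{lem:primes}(ii). This gives the last entry.

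It remains to see that, when $w,\kappa,\phi$ run over bases, we obtain bases of $(\coker M^{(3)}(0))^*$ and $\ker M^{(3)}(0)$. By \eqref{eq:block} these spaces have dimensions at most $f+kd$ and $r+f+kd$. The $f+kd$ rows of the table are independent at $Z=0$, so the $\eta$'s are independent. The space $\cU_p$ does not depend on $n$, and the coefficients of $Y_2$ in the second row show that the $\kappa_{j,\phi}$ are independent modulo $\cU_p$. The same argument applies at the two lower levels.
\end{proof}

\begin{proposition}\label{prop:div}
One has $c^{(2)}=u\cdot\mu^{(2)}$ for some $u\in K[[s,Y_1,Y_2]]$.
\end{proposition}

\begin{proof}
The minor $Q$ of $N$ on the columns $\kappa'_1,\dots,\kappa'_f$ is monic in $Y_1$. By Lemmas~\ref{lem:minors} and~\ref{lem:lin}, $\mu^{(2)}$ and $\mu^{(3)}$ are non-zero. For $j=2,3$, let $\delta^{(j)}$ be the greatest common divisor of the coordinates of $\mu^{(j)}$. By \eqref{eq:prop} and unique factorization, $\delta^{(j)}c^{(j)}=h^{(j)}\mu^{(j)}$ for a power series $h^{(j)}$. Put $u=h^{(2)}/\delta^{(2)}$. The leading form of $\delta^{(2)}$ divides $Q$.

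We claim that the leading form $\delta_0$ of $\delta^{(3)}$ vanishes at no $\Qb_p$-point $\xi$ with $Z=0$ and $sY_2\neq0$. Near $\xi$ the lower right block of $(M^{(3)})^{\rm lin}$ is invertible. Its Schur complement is the family of bilinear forms on $W_1\times\cU_p$ given by
\[\Sigma(w,\kappa)=N(w,\kappa)+\frac{s}{Y_2}\sum_{i=1}^kZ_i\,\theta_i(\kappa(\alpha w))+O(Z^2).\]
As $W$ is irreducible and $\alpha$ is invertible, \eqref{eq:isotypic} shows that $w\otimes\kappa\mapsto\kappa(\alpha w)$ embeds $W_1\otimes\cU_p$ in the $p$-units of norm one, whose dual is spanned by the $\theta_i$. So the derivatives $\partial\Sigma/\partial Z_i$ at $\xi$ span all bilinear forms, and $\Sigma$ is smooth at $\xi$ as a map to the space of $f\times(f+r)$ matrices. The matrices of rank $<f$ have codimension $r+1\geqslant2$ (there are none if $f=0$). Therefore the locus where $(M^{(3)})^{\rm lin}$ is not surjective has codimension at least $2$ near $\xi$. By Lemma~\ref{lem:minors} it contains the zero locus of $\delta_0$, which proves the claim.

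Consequently $\delta_0|_{Z=0}$ is a non-zero monomial in $s$ and $Y_2$, and it is the leading form of $\delta^{(3)}|_{Z=0}$. Setting $Z=0$ in $\delta^{(3)}c^{(3)}=h^{(3)}\mu^{(3)}$ and cancelling $Y_2^{kd}$ gives $u=\pm(h^{(3)}/\delta^{(3)})|_{Z=0}$. The leading form of the reduced denominator of $u$ thus divides both $Q$ and a monomial in $s$ and $Y_2$. These are coprime, so the denominator is a unit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ES}}
(i) Setting $Y_2=0$ in Proposition~\ref{prop:div} and cancelling the Euler factor at $\ell_2$ shows that $c^{(1)}$ is a multiple of $\mu^{(1)}$ over $K[[s,Y_1]]$. By Lemmas~\ref{lem:minors} and~\ref{lem:lin}, there is $\varepsilon\in\bigwedge^r\cU$ such that, up to terms of degree $>f$, the vector $P^{-1}c^{(1)}$ is the contraction of $\kappa'_1\wedge\dots\wedge\kappa'_f\wedge\varepsilon$ by the forms
\[\kappa\mapsto s\log_p\kappa(w_i)-Y_1\ord_p\kappa(w_i),\qquad1\leqslant i\leqslant f.\]
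At $s=0$ this contraction equals $(-Y_1)^f\varepsilon$. On the other hand, the distribution relations give
\[P^{-1}c^{(1)}|_{s=0}=P^{-1}\det(1-(1+Y_1)\Frob_p^{-1}\mid W)\,\varepsilon^{(1)}=(-Y_1)^f\mathcal E'\varepsilon_1+O(Y_1^{f+1}).\]
Hence $\varepsilon=\mathcal E'\varepsilon_1$. At $Y_1=0$ we now obtain $c_1=s^f\mathcal E'\Boc(\varepsilon_1)+O(s^{f+1})$. As $\mathcal H_1\otimes K[[s]]$ is the kernel of $M_1$, it is a direct summand of $K[[s]]^{a_1+r}$, so its $r$-th exterior power contains $c'=s^{-f}c_1$.

(ii) Exactly $f-e$ of the $w_i^+$ have eigenvalue $1$. Thus $s^{-e}L_p(c,W^+,s)$ is obtained by applying to $c'$ the exterior product of the Coleman maps, after multiplying these $f-e$ maps by $s$. By \eqref{eq:Col} and (i), its value at $0$ is $\mathcal E(W^+)\Reg^\flat_{W^+}(\Boc(\varepsilon_1))$. We conclude by Proposition~\ref{prop:formulas}(ii).\qed

\begin{remark}\label{rem:sharp}
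\begin{enumerate}[(i)]
\item The element $\sigma_0$ exists whenever $G$ has a non-trivial center, and whenever $d\leqslant2$. If it does not exist, then $P_p$ and all the $P_\ell$ vanish in $\bar R_1$. One then gets an Euler system by taking $\varepsilon_1$ arbitrary and all the other classes zero. So the formula of Theorem~\ref{thm:ES}(ii) fails for every $W^+$ with $\sL(V,D)\ne0$.
\item Under (WS), if $\varepsilon_1\neq0$, then Theorems~\ref{thm:NV} and~\ref{thm:ES} show that $L_p(c,W^+,s)$ vanishes to order exactly $e$ for every motivic $W^+$.
\end{enumerate}
\end{remark}

\section{Weight $1$ cuspforms}

Let $p$ be odd, and let $W$ be attached to a weight $1$ cuspidal newform $g$ of level prime to $p$, so that $r=1$. We assume that $1$ is an eigenvalue of $\Frob_p$, and fix a Hida family $\sF$ through the corresponding $p$-stabilization of $g$. The form is $p$-regular if the other eigenvalue differs from $1$.

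\subsection{The $p$-adic $L$-function}\label{sec:Lp}
Let $y$ be a coordinate on a small disc in the normalization of $\sF$, centered at a point above $g$. There are points $y_n\to0$ corresponding to ordinary newforms $g_n$ of weight at least $3$ and level prime to $p$. By \cite{Wi}, the disc carries a free rank two Galois representation $\bW$, whose fiber at $0$ is $W$, and an exact sequence of free $\rG_{\Q_p}$-modules
\[0\to\bW^+\to\bW\to\bW^-\to0.\]
Here $\bW^-$ is unramified of rank one, with $\Frob_p$ acting by the $U_p$-eigenvalue $a_p(y)$. One has $a_p(0)=1$, and $a_p(y_n)\neq1$ by purity. The fiber $W_\sF^+$ of $\bW^+$ at $0$ is a $p$-refinement with $e=1$, and we put $D_\sF=(W/W^+_\sF)^*$. If $g$ is $p$-regular, then $W^+_\sF$ is motivic, hence regular by the Baker--Brumer theorem.

Let $L_p(g_n,s)$ be the cyclotomic $p$-adic $L$-function of $g_n$, with $s$ shifted so that $s=0$ corresponds to the complex value $L(g_n,1)$. Families of modular symbols \cite{GS,Bel} provide a non-zero analytic function $L_p(y,s)$ whose restriction to each $y=y_n$ is a scalar multiple of $L_p(g_n,s)$. This is the only property that we use. In particular, one is free to divide by a power of $y$ so that $L_p(g,s):=L_p(0,s)$ is not identically zero. The improved $p$-adic $L$-function
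\[L_p^*(y)=L_p(y,0)/(1-a_p(y)^{-1})\]
interpolates the values $L(g_n,1)$ without the Euler factor which causes the trivial zero.

\begin{theorem}\label{thm:wt1}
The function $L_p^*(y)$ is analytic at $0$; denote its value there by $L_p^*(g)$. If $W^+_\sF$ is regular, for instance if $g$ is $p$-regular, then
\[L_p'(g,0)=-\sL(V,D_\sF)\cdot L_p^*(g).\]
\end{theorem}

\subsection{An equation for the Selmer locus}
Let $\cA$ be the affinoid algebra of a small bidisc in $(y,s)$, and put $\bW_s=\bW\otimes\langle\chi\rangle^{-s}$. Its cohomology over $\Z[1/pS]$, or over $\Q_\ell$, is computed by a perfect complex compatible with base change \cite[\S1]{Po}. Since $r=1$, the $\varrho$-part of Leopoldt's conjecture holds, so the global cohomology of $W$ is one-dimensional and concentrated in degree $1$. Moreover $\rH^2(\Q_\ell,W)=0$ for $\ell\in S$. After shrinking the bidisc, there is therefore a cocycle $\xi$ with values in $\bW_s$ which is a basis of the global $\rH^1$ over every Artinian quotient of $\cA$, and whose class over such a quotient is unramified outside $p$.

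Choose in $\rG_{\Q_p}$ a Frobenius element $F$ with $\chi(F)=1$ and an inertia element $\gamma$ with $\chi(\gamma)=1+p$. They generate the maximal pro-$p$ quotient. Let $\delta$ be the character of $\bW_s^-\simeq\cA$, which we may assume to have pro-$p$ image, and let $\xi^-$ be the image of $\xi|_{\rG_{\Q_p}}$ in $\bW^-_s$. Since $\delta(F)=a_p(y)$ and $\delta(\gamma)=(1+p)^{-s}$, we consider
\[\Theta(y,s)=\xi^-(\gamma)\,(a_p(y)-1)-\xi^-(F)\,((1+p)^{-s}-1).\]
In an Artinian quotient of $\cA$ where $\Theta=0$ and where $\delta(F)-1$ or $\delta(\gamma)-1$ is invertible, $\xi^-$ agrees with a coboundary on $F$ and $\gamma$, hence everywhere. Over such a quotient $\xi$ is thus a class in Greenberg's Selmer group.

\begin{lemma}\label{lem:Theta}
The function $\Theta(0,s)$ is not identically zero.
\end{lemma}

\begin{proof}
Otherwise $W\otimes\langle\chi\rangle^{-s}$ has a non-zero Selmer class for infinitely many $s$. Restricting to $\Q_\infty$, we see that the dual Selmer group of $(W,W_\sF^+)$ is not torsion over the Iwasawa algebra. By \cite[Thm.~A(1)]{Ma}, it is torsion as soon as $W_\sF^+$ is a regular refinement of $W\otimes\eta$ for one non-trivial finite order character $\eta$ of $\Gamma$.

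Take three such characters, and $\Qb$-rational generators $\kappa_\eta$ of $\cU(W\otimes\eta)$. The $W\otimes\eta$ are irreducible and pairwise non-isomorphic. By \eqref{eq:isotypic} and the Baker--Brumer theorem, the entries of the $3\times2$ matrix of the forms $\log_p\kappa_\eta$, in a $\Qb$-basis of $W$, are linearly independent over $\Qb$. By Roy's strong six exponentials theorem \cite[Cor.~2]{Roy}, such a matrix of $\Qb$-linear combinations of logarithms has rank $2$. Hence one of these forms is non-zero on $W^+_\sF$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wt1}}
We use Kato's theorem \cite[Thm.~17.4]{Ka}: for an ordinary newform of weight at least $2$ and level prime to $p$, the dual Selmer group over the cyclotomic tower is torsion, and its length at any height one prime not containing $p$ is at most the order of the $p$-adic $L$-function. In our normalization, and in view of the functional equation, the Selmer group of $\bW_{y_n}\otimes\langle\chi\rangle^{-s}$ is the one bounded by $L_p(g_n,s)$.

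Let $s_0$ be a zero of $\Theta(y_n,s)$ of order at least $j$. Over $\cA/(y-y_n,(s-s_0)^j)$, after extending scalars, $\xi$ generates a Selmer module of length $j$. Restriction to $\Q_\infty$ is injective, because $\bW_{y_n}$ has no invariants over $\Q_\infty$. So the dual Selmer group has length at least $j$ at the corresponding prime, and $L_p(y_n,s)$ vanishes to order at least $j$ at $s_0$.

By Lemma~\ref{lem:Theta}, near the origin $\Theta$ is a unit times a Weierstrass polynomial in $s$, say of degree $j_0$. Dividing $L_p(y,s)$ by it leaves a remainder of degree $<j_0$ in $s$. For $n$ large this remainder has $j_0$ zeros at $y=y_n$, counted with multiplicity. Its coefficients thus vanish at all these $y_n$, hence identically. We conclude that $L_p=u\,\Theta$ with $u$ analytic at the origin.

Let $a^-$ and $b^-$ be the values at the origin of $\xi^-(\gamma)/\log_p(1+p)$ and $\xi^-(F)$. The definition of $\Theta$ shows that $L_p^*$ is analytic at $0$, and that
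\[L_p^*(g)=u(0,0)\log_p(1+p)\,a^-,\qquad L_p'(g,0)=u(0,0)\log_p(1+p)\,b^-.\]
Suppose that $W^+_\sF$ is regular and let $\kappa$ generate $\rH^1(D_\sF,V)$. Its localization at $p$ factors through $W/W_\sF^+$, and sends the basis of this line to an element $q\in\widehat{\Q_p^\times}\otimes K$ with $\sL(V,D_\sF)=-\log_p(q)/\ord_p(q)$. Both $\kappa$ and the fiber of $\xi$ at the origin are unramified outside $p$. By global reciprocity their local pairing at $p$ vanishes, i.e. $\ord_p(q)\,b^--\log_p(q)\,a^-=0$. Hence
\begin{equation}\label{eq:ab}
b^-=-\sL(V,D_\sF)\,a^-,
\end{equation}
and the theorem follows.\qed

\subsection{Non-vanishing in the $p$-irregular case}
When $g$ is $p$-irregular, $W_\sF^+$ is constrained by the first order deformation of $\varrho$ along $\sF$, as in \cite{BeD,BMP}. This keeps it away from the lines where Theorem~\ref{thm:wt1} would be empty or would have a zero $\sL$-invariant.

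\begin{proposition}\label{prop:irr}
Assume {\rm(WS)}. For all $g$ and $\sF$ as above, $W_\sF^+$ is regular and $\sL(V,D_\sF)\ne0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:NV} we may assume that $W^+_\sF$ is not motivic. Then $g$ is $p$-irregular, and $G_p$ acts trivially on $W$. For $X=W$ or $X=\ad^0W$, let $k_X$ be the field generated over $\Qb$ by the $\log_p\kappa(w)$, with $\kappa\in\cU_p(X)$ and $w\in X$ defined over $\Qb$. The space
\[\mathcal S(X)=\{(a,b)\in X^2\mid\log_p\kappa(a)=\ord_p\kappa(b)\text{ for all }\kappa\in\cU_p(X)\}\]
is defined over $k_X$. By global reciprocity, $\zeta\mapsto(\zeta(\gamma)/\log_p(1+p),\zeta(F))$ maps $\rH^1(\Q,X)$ to $\mathcal S(X)$. This map is injective, as the class group of $H$ is finite.

The space $\mathcal S(W)$ is a line; let $(a_W,b_W)$ be a generator defined over $k_W$. The only non-regular line of $W$ is spanned by $a_W$. By the proof of \eqref{eq:ab}, the $\sL$-invariant of any other line $W^+$ is the ratio $-b_W/a_W$ taken in $W/W^+$. It is not constant by Theorem~\ref{thm:NV}(iii), so $a_W$ and $b_W$ span $W$. Suppose that the proposition fails. Then $W_\sF^+$ is spanned by $a_W$ or by $b_W$. Its stabilizer $\gb\subset\ad^0W$ is therefore a plane defined over $k_W$. It contains no non-zero $\Qb$-rational vector, because the eigenlines of such a vector are motivic.

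The group $\rG_{\Q_p}$ does not act on $\bW$ by scalars. So there is a largest $n$ such that the projectivization of $\bW$ is constant modulo $y^n$, up to conjugation. Modulo $y^{n+1}$ it has the form $(1+y^n\zeta)\varrho$, where $\zeta$ defines a non-zero class in $\rH^1(\Q,\ad^0W)$. As $\rG_{\Q_p}$ preserves $\bW^+$ and acts trivially on $W$, one has $\zeta(\rG_{\Q_p})\subset\gb$. Thus
\begin{equation}\label{eq:meet}
\mathcal S(\ad^0W)\cap\gb^2\neq0.
\end{equation}
The representation $\ad^0W$ is multiplicity free, has no trivial constituent, and has $d^+=1$. Hence $\dim\cU_p(\ad^0W)=4$, and \eqref{eq:meet} expresses the vanishing of a determinant of size $4$.

Assume first that $W$ is not a constituent of $\ad^0W$. By Lemma~\ref{lem:generic} and \eqref{eq:isotypic}, the logarithms attached to $\ad^0W$ are independent variables over $k_W$. So \eqref{eq:meet} remains true if we replace $\log_p$, in the definition of $\mathcal S(\ad^0W)$, with any linear form on $U'$. Let $a_1,a_2$ be a $\Qb$-basis of $(\ad^0W)^{\tau=-1}$, each vector lying in an irreducible constituent. By \eqref{eq:isotypic} we can choose the form so that $\mathcal S(\ad^0W)$ is spanned by $(a_1,0)$ and $(a_2,a_2)$. This contradicts \eqref{eq:meet}, since $a_1,a_2\notin\gb$.

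Otherwise $\ad^0W=\epsilon\oplus W$ for an odd character $\epsilon$, with $\Qb$-basis $h$. Then $\mathcal S(\ad^0W)$ is spanned by $(a_W,b_W)$ and a vector $(h,th)$, where $t$ is transcendental over $k_W$ by Lemma~\ref{lem:generic}. As $h\notin\gb$, \eqref{eq:meet} gives $b_W-ta_W\in\gb$, whence $a_W,b_W\in\gb$. So $\gb$ is the $\Qb$-rational plane $W\subset\ad^0W$, again a contradiction.
\end{proof}

\begin{thebibliography}{BBDS}

\bibitem[Bel]{Bel} J.~Bella\"iche, \emph{The Eigenbook}, Birkh\"auser, 2021.

\bibitem[BD]{BD} J.~Bella\"iche and M.~Dimitrov, \emph{On the eigencurve at classical weight 1 points}, Duke Math. J. 165 (2016).

\bibitem[Be]{Be} D.~Benois, \emph{On extra zeros of $p$-adic $L$-functions: the crystalline case}, in Iwasawa Theory 2012, Springer, 2014.

\bibitem[BH]{BH} D.~Benois and S.~Horte, \emph{On extra-zeros of $p$-adic Rankin--Selberg $L$-functions}, arXiv:2009.01096.

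\bibitem[BeD]{BeD} A.~Betina and M.~Dimitrov, \emph{Geometry of the eigencurve at CM points and trivial zeros of Katz $p$-adic $L$-functions}, arXiv:1907.09422.

\bibitem[BMP]{BMP} A.~Betina, A.~Maksoud and A.~Pozzi, \emph{The eigencurve at crystalline points with scalar Frobenius and Gross--Stark regulators}, arXiv:2502.00876.

\bibitem[BB]{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v{r}--Selmer complexes}, arXiv:2509.13894.

\bibitem[BBDS]{BBDS} D.~Bullach, D.~Burns, A.~Daoud and S.~Seo, \emph{Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems}, arXiv:2111.14689.

\bibitem[BuH]{BuH} D.~Bullach and M.~Hofer, \emph{The equivariant Tamagawa Number Conjecture for abelian extensions of imaginary quadratic fields}, Doc. Math. 28 (2023).

\bibitem[BKS]{BKS} D.~Burns, M.~Kurihara and T.~Sano, \emph{On Iwasawa theory, zeta elements for $\mathbb G_m$, and the equivariant Tamagawa number conjecture}, Algebra Number Theory 11 (2017).

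\bibitem[BS]{BS} K.~B\"uy\"ukboduk and R.~Sakamoto, \emph{On the non-critical exceptional zeros of Katz $p$-adic $L$-functions for CM fields}, Adv. Math. 406 (2022).

\bibitem[CH]{CH} M.~Chida and M.-L.~Hsieh, \emph{The derivative formula of $p$-adic $L$-functions for imaginary quadratic fields at trivial zeros}, Ann. Math. Qu\'e. 47 (2023).

\bibitem[Co]{Co} R.~Coleman, \emph{Division values in local fields}, Invent. Math. 53 (1979).

\bibitem[Da]{Da} S.~Dasgupta, \emph{Ranks of matrices of logarithms of algebraic numbers, I}, Essent. Number Theory 2 (2023).

\bibitem[DKV]{DKV} S.~Dasgupta, M.~Kakde and K.~Ventullo, \emph{On the Gross--Stark conjecture}, Ann. of Math. 188 (2018).

\bibitem[DM]{DM} M.~Dimitrov and A.~Maksoud, \emph{$\sL$-invariants of Artin motives}, arXiv:2205.09719.

\bibitem[GS]{GS} R.~Greenberg and G.~Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. 111 (1993).

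\bibitem[Ka]{Ka} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).

\bibitem[Ma]{Ma} A.~Maksoud, \emph{On generalized Iwasawa main conjectures and $p$-adic Stark conjectures for Artin motives}, arXiv:2103.06864.

\bibitem[Ne]{Ne} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque 310 (2006).

\bibitem[OAI]{OAI} OpenAI, preprint announcing a proof of the weak $p$-adic Schanuel conjecture, 2026. Statement quoted from \S3 of R.~Shimizu, \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355.

\bibitem[Po]{Po} J.~Pottharst, \emph{Analytic families of finite-slope Selmer groups}, Algebra Number Theory 7 (2013).

\bibitem[RR]{RR} \'O.~Rivero and V.~Rotger, \emph{Derived Beilinson--Flach elements and the arithmetic of the adjoint of a modular form}, J. Eur. Math. Soc. 23 (2021).

\bibitem[Ro]{Roy} D.~Roy, \emph{Matrices whose coefficients are linear forms in logarithms}, J. Number Theory 41 (1992).

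\bibitem[Ru]{Ru} K.~Rubin, \emph{Euler systems}, Ann. of Math. Stud. 147, Princeton, 2000.

\bibitem[So]{So} D.~Solomon, \emph{On a construction of $p$-units in abelian fields}, Invent. Math. 109 (1992).

\bibitem[Sw]{Sw} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, preprint, 2020.

\bibitem[Wi]{Wi} A.~Wiles, \emph{On ordinary $\lambda$-adic representations associated to modular forms}, Invent. Math. 94 (1988).

\end{thebibliography}
\end{document}
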